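\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
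\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\vect}{\operatorname{Vect}}

\begin{document}

\title[A short proof of a Jordan-H\"older theorem]{A short proof of the Jordan-H\"older theorem for weakly group-theoretical fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Natale's Jordan-H\"older theorem for weakly group-theoretical fusion categories by computing the composition factors directly. The non-abelian factors of $\C$ are those of the group underlying any maximal Tannakian subcategory of the Drinfeld center of $\C$, and the abelian ones are then fixed by the Frobenius-Perron dimension.
\end{abstract}

\maketitle

\section{Introduction}

Etingof, Nikshych and Ostrik \cite{ENO2} call a fusion category \emph{weakly group-theoretical} when its Morita class contains a category built from $\vect$ by finitely many group extensions. Throughout, the ground field $k$ is algebraically closed and has characteristic zero.

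\medbreak
Such a category $\C$ can be recognized from its Drinfeld center $\Z(\C)$. If $\E \cong \Rep G$ is a Tannakian subcategory of a braided fusion category, then de-equivariantizing its centralizer produces a new braided fusion category $\E'_G$. The category $\C$ is weakly group-theoretical exactly when finitely many steps of this kind lead from $\Z(\C)$ to $\vect$. Following Natale \cite{jh}, one speaks of a \emph{composition series} when the groups used in these steps are simple. The main theorem of \cite{jh} says that the list of these simple groups, taken up to order and isomorphism, depends only on $\C$.

\medbreak
The proof in \cite{jh}, which is the only one we know of, is an induction that compares the last steps of two series. It distinguishes three relative positions of the two Tannakian subcategories involved. Its tools are braided crossed categories, normal tensor functors, iterated de-equivariantization, and \cite[Theorem 5.11]{DGNO}, the result behind the invariance of the core.

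\medbreak
We prove the same theorem, Theorem \ref{main} below, without these tools and without comparing two series. For a non-abelian simple group $S$ and a braided fusion category $\B$, let $\mu_S(\B)$ be the number of composition factors isomorphic to $S$ in a group $H$ such that $\Rep H$ is a maximal Tannakian subcategory of $\B$. We show that the choice of this subcategory is irrelevant, and that passing from $\B$ to $\E'_G$ lowers $\mu_S$ by the multiplicity of $S$ in $G$. Thus $S$ occurs exactly $\mu_S(\Z(\C))$ times in every composition series of $\C$. Since the orders of all the factors multiply to $\FPdim \C$, the abelian factors are determined as well. The argument occupies Section \ref{jordan-hoelder}. It needs only basic properties of de-equivariantization, recalled in Section \ref{prels}, and the Jordan-H\"older theorem for finite groups.

\medbreak
Apart from \cite{jh}, the closest earlier work is that of Green and Nikshych \cite{GN}, from which we take the \emph{Tannakian radical}. Their description of the maximal Tannakian subcategories of a gauging \cite[Section 3.3]{GN} includes our Lemma \ref{abelian} for non-degenerate categories, and the case of Lagrangian subcategories goes back to Naidu and Nikshych \cite{NN}. We prove that lemma directly, using the idea of projective centralization from \cite[Section 3]{DGNO}. What appears to be new is the additivity formula of Proposition \ref{additive} and the deduction of the Jordan-H\"older theorem from it.

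\medbreak
The proof also yields a closed description of the composition factors, which is stated and illustrated in Section \ref{examples}.

\section{Preliminaries}\label{prels}

Our terminology for fusion categories is that of \cite{ENO}, \cite{DGNO}. We write $\D_1 \vee \D_2$ for the fusion subcategory generated by $\D_1$ and $\D_2$, and $\D_{ad}$ for the one generated by the objects $Y \otimes Y^*$ with $Y \in \D$ simple. In a category with braiding $c$, the centralizer $\D'$ consists of the objects $Y$ with $c_{Y,X}c_{X,Y} = \id$ for all $X \in \D$.

\subsection{Tannakian categories}
A braided fusion category $\E$ is \emph{Tannakian} if it is braided equivalent to $\Rep G$, with the usual symmetry, for a finite group $G$. By Tannaka duality \cite{DM}, this holds if and only if there is a braided tensor functor $\E \to \vect$. Such a functor is unique up to isomorphism, so that $\E$ determines $G$ up to isomorphism. The fusion subcategories of $\Rep G$ are the categories $\Rep G/N$, with $N$ normal in $G$; in particular they are Tannakian.

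\medbreak
For a finite simple group $S$, let $m_S(G)$ be the multiplicity of $S$ among the composition factors of $G$, and put $m_S(\E) = m_S(G)$ if $\E \cong \Rep G$. The Jordan-H\"older theorem for groups makes this well defined and gives
\begin{equation}\label{groups}
m_S(G) = m_S(G/N) + m_S(N).
\end{equation}

\medbreak
A braided fusion category $\B$ has finitely many fusion subcategories, so each of its Tannakian subcategories lies in a maximal one. The intersection of all the maximal Tannakian subcategories is the \emph{Tannakian radical} $\Rad \B$ \cite{GN}. By its definition, it is Tannakian and is preserved by every braided autoequivalence of $\B$.

\subsection{De-equivariantization}
We recall the construction from \cite[Section 4.2]{DGNO}. Let $\E \cong \Rep G$ be a Tannakian subcategory of a braided fusion category $\B$, and let $A \in \E$ be the algebra of functions on $G$, on which $G$ acts by left translations. The right $A$-modules in $\E'$ form a braided fusion category $\E'_G$ with tensor product $\otimes_A$. The free module functor
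$$F: \E' \to \E'_G, \qquad F(X) = X \otimes A,$$
is a braided tensor functor which sends the objects of $\E$ to multiples of the unit.

Right translations are automorphisms of the algebra $A$. Twisting modules by them defines braided autoequivalences $\rho^g$, $g \in G$, of $\E'_G$, and a fusion subcategory preserved by all of these is called \emph{$G$-stable}. The $A$-bimodule $A \otimes A$ is the direct sum of the $|G|$ twists of $A$. Hence, for every $M \in \E'_G$,
\begin{equation}\label{orbit}
F(M) \cong M \otimes_A (A \otimes A) \cong \bigoplus_{g \in G} \rho^g(M).
\end{equation}

Given a fusion subcategory $\J$ with $\E \subseteq \J \subseteq \E'$, let $\J_G \subseteq \E'_G$ consist of the modules whose underlying object belongs to $\J$. Note that a Tannakian subcategory containing $\E$ is automatically contained in $\E'$. The following correspondence is standard, see \cite[Proposition 4.30 and Corollary 4.31]{DGNO}; we include its short proof.

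\begin{lemma}\label{corr}
\begin{itemize}
\item[(i)] The map $\J \mapsto \J_G$ is an isomorphism from the lattice of fusion subcategories between $\E$ and $\E'$ onto the lattice of $G$-stable fusion subcategories of $\E'_G$. It sends $\E$ to $\vect$.
\item[(ii)] $\J$ is Tannakian if and only if $\J_G$ is. If $\J \cong \Rep H$ and $\E$ corresponds to $\Rep H/N$, then $\J_G \cong \Rep N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The subcategory $\J_G$ is closed under $\otimes_A$, because $M_1 \otimes_A M_2$ is a quotient of $M_1 \otimes M_2$. It is $G$-stable, because twisting does not change the underlying object. Conversely, to a $G$-stable $\T$ assign the fusion subcategory $\{X \in \E' : F(X) \in \T\}$, which contains $\E$. Both maps preserve inclusions. They are mutually inverse, since $X \otimes A \in \J$ if and only if $X \in \J$ (as $\uno \subseteq A \in \J$), and $F(M) \in \T$ if and only if $M \in \T$ (by \eqref{orbit}). The least elements $\E$ and $\vect$ of the two lattices must correspond.

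(ii) If $\J_G$ admits a braided tensor functor to $\vect$, then so does $\J$, by composition with $F$. If $\J \cong \Rep H$, then $A$ becomes the algebra of functions on $H/N$, and $\J_G$ becomes the category of $H$-equivariant vector bundles on $H/N$. Taking the fiber over the identity coset is a braided equivalence from this category to $\Rep N$.
\end{proof}

We shall also use the standard dimension formulas. The center $\Z(\C)$ of a fusion category $\C$ is non-degenerate \cite[Corollary 3.9]{DGNO} and has Frobenius-Perron dimension $(\FPdim \C)^2$ \cite[Proposition 8.12]{ENO}. In a non-degenerate $\B$ one has $\FPdim \E' = \FPdim \B/|G|$ \cite[Theorem 3.14]{DGNO}, and $\FPdim \E'_G = \FPdim \E'/|G|$ \cite[Proposition 4.26]{DGNO}. Therefore
\begin{equation}\label{dim}
\FPdim \E'_G = \left(\frac{\FPdim \C}{|G|}\right)^2 \qquad \text{for } \E \cong \Rep G \text{ in } \Z(\C).
\end{equation}

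\section{Weakly group-theoretical fusion categories}\label{wgt}

A fusion category is \emph{nilpotent} if it has a chain of fusion subcategories, starting at $\vect$ and ending at the whole category, in which each term is faithfully graded by a finite group and has the preceding term as neutral component. The weakly group-theoretical fusion categories are those Morita equivalent to nilpotent ones. The next notions come from \cite[Section 3]{jh}.

\begin{definition}\label{series}
A \emph{central series} of a fusion category $\C$ consists of fusion categories $\vect = \C_0, \C_1, \dots, \C_n = \C$ and Tannakian subcategories $\E_i \cong \Rep G_i$ of $\Z(\C_i)$ for which there are braided equivalences
\begin{equation}\label{step}
(\E_i')_{G_i} \cong \Z(\C_{i-1}), \qquad 1 \leq i \leq n.
\end{equation}
Its \emph{factors} are the groups $G_i$. It is a \emph{composition series} if every $G_i$ is simple. Two series are \emph{equivalent} if their lists of factors agree up to reordering and isomorphism.
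\end{definition}

\begin{remark}
A fusion category has a central series if and only if it is weakly group-theoretical \cite[Theorem 1.3 and Proposition 4.2]{ENO2}, and it then has a composition series. Indeed, a composition series of a group $G$ splits any $G$-extension into a chain of extensions by simple groups. A chain of extensions is a central series with the same groups \cite[Theorem 1.3]{ENO2}. Finally, the last term may be replaced by any Morita equivalent category, since this does not change the center \cite[Theorem 3.1]{ENO2}. These facts are not needed for the uniqueness proof that follows.
\end{remark}

\section{Jordan-H\"older theorem}\label{jordan-hoelder}

In this section $\B$ is an arbitrary braided fusion category and $S$ is a \emph{non-abelian} finite simple group.

\begin{lemma}\label{join}
Let $\E$ and $\K$ be Tannakian subcategories of $\B$ with $\E \cap \K = \vect$. Then $\E \vee \K_{ad}$ is Tannakian.
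\end{lemma}

\begin{proof}
For simple objects $X, X_1 \in \E$ and $Y, Y_1 \in \K$ we have
$$\Hom(X \otimes Y, X_1 \otimes Y_1) \cong \Hom(X_1^* \otimes X, Y_1 \otimes Y^*).$$
Only $\uno$ can be a simple constituent of both objects on the right. So this space has dimension one if $X \cong X_1$ and $Y \cong Y_1$, and is zero otherwise. That is, the objects $X \otimes Y$ are simple and pairwise non-isomorphic.

In particular, $c_{Y,X}c_{X,Y}$ is a scalar $\lambda(X,Y)$. By the hexagon axioms, the double braiding of $X$ with $Y \otimes Y^*$ is the scalar $\lambda(X,Y)\lambda(X,Y^*)$. This scalar is $1$, because $\uno$ is a summand of $Y \otimes Y^*$. Thus $\K_{ad}$ centralizes $\E$, and the tensor product is a braided tensor functor $\E \boxtimes \K_{ad} \to \B$. By the first paragraph this functor is fully faithful. It therefore identifies $\E \vee \K_{ad}$ with the Tannakian category $\E \boxtimes \K_{ad}$.
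\end{proof}

\begin{lemma}\label{abelian}
Let $\E$ be a maximal Tannakian subcategory of $\B$ and let $\K \cong \Rep H$ be any Tannakian subcategory. Then $\E \cap \K$ corresponds to $\Rep H/N$ for an abelian normal subgroup $N$ of $H$. In particular,
$$m_S(\E \cap \K) = m_S(\K).$$
\end{lemma}

\begin{proof}
Let $N$ be the normal subgroup that defines $\E \cap \K$, and put $Q = H/N$. Apply Lemma \ref{corr} to $\E \cap \K \cong \Rep Q$. We get $Q$-stable Tannakian subcategories $\E_Q$ and $\K_Q \cong \Rep N$ of $(\E \cap \K)'_Q$, with $\E_Q \cap \K_Q = \vect$. Moreover, $\E_Q$ is maximal among $Q$-stable Tannakian subcategories.

The subcategory $\E_Q \vee (\K_Q)_{ad}$ is $Q$-stable, and it is Tannakian by Lemma \ref{join}. Hence it equals $\E_Q$, and
$$(\K_Q)_{ad} \subseteq \E_Q \cap \K_Q = \vect.$$
So $Y \otimes Y^*$ is a trivial representation for every irreducible representation $Y$ of $N$. This forces $\dim Y = 1$, and $N$ is abelian. The last assertion follows from \eqref{groups}, as $m_S(N) = 0$.
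\end{proof}

Define
$$\mu_S(\B) = m_S(\Rad \B).$$
This number depends only on the braided equivalence class of $\B$.

\begin{proposition}\label{radical}
If $\K$ is a Tannakian subcategory of $\B$ containing $\Rad \B$, for instance a maximal one, then $m_S(\K) = \mu_S(\B)$.
\end{proposition}

\begin{proof}
Let $\E_1, \dots, \E_r$ be all the maximal Tannakian subcategories of $\B$. Using Lemma \ref{abelian} once for each of them, we find
$$m_S(\K) = m_S(\K \cap \E_1) = \dots = m_S(\K \cap \E_1 \cap \dots \cap \E_r) = m_S(\Rad \B). \qedhere$$
\end{proof}

\begin{proposition}\label{additive}
For every Tannakian subcategory $\E \cong \Rep G$ of $\B$,
$$\mu_S(\B) = m_S(G) + \mu_S(\E'_G).$$
\end{proposition}

\begin{proof}
The radical of $\E'_G$ is Tannakian and $G$-stable. By Lemma \ref{corr}, it corresponds to a Tannakian subcategory of $\B$ containing $\E$. Enlarge the latter to a maximal Tannakian subcategory $\J$ of $\B$. Then $\J_G$ is Tannakian and contains $\Rad(\E'_G)$, so Proposition \ref{radical} applies both to $\J \subseteq \B$ and to $\J_G \subseteq \E'_G$. Together with Lemma \ref{corr} (ii) and \eqref{groups}, it gives
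$$\mu_S(\B) = m_S(\J) = m_S(G) + m_S(\J_G) = m_S(G) + \mu_S(\E'_G). \qedhere$$
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{jh}}]\label{main}
Any two composition series of a weakly group-theoretical fusion category $\C$ are equivalent.
\end{theorem}

\begin{proof}
Take a central series of $\C$ with factors $G_1, \dots, G_n$. In view of \eqref{step}, Proposition \ref{additive} and formula \eqref{dim} give
$$\mu_S(\Z(\C_i)) = m_S(G_i) + \mu_S(\Z(\C_{i-1})), \qquad \FPdim \C_i = |G_i| \FPdim \C_{i-1}.$$
Since $\C_0 = \vect$, it follows that
\begin{equation}\label{formula}
\sum_{i=1}^n m_S(G_i) = \mu_S(\Z(\C)), \qquad \prod_{i=1}^n |G_i| = \FPdim \C.
\end{equation}

Now let the $G_i$ be simple. By the first identity, each non-abelian simple group $S$ occurs among them exactly $\mu_S(\Z(\C))$ times, whichever series was chosen. By the second, the product of the orders of the remaining factors is then independent of the series too. These factors are cyclic of prime order, so they are determined by the prime factorization of that product.
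\end{proof}

\section{Composition factors and length}\label{examples}

As in \cite{jh}, the factors of a composition series of $\C$ are called the \emph{composition factors} of $\C$, and their number is its \emph{length}. They can now be found without constructing a series.

\begin{corollary}\label{explicit}
Let $\C$ be a weakly group-theoretical fusion category and let $\Rep H$ be a maximal Tannakian subcategory of $\Z(\C)$. Then $d = \FPdim \C/|H|$ is an integer. If $d = p_1 \cdots p_s$ with $p_1, \dots, p_s$ prime, then the composition factors of $\C$ are those of $H$ together with $\Zz_{p_1}, \dots, \Zz_{p_s}$. In particular, the length of $\C$ exceeds that of $H$ by $s$.
\end{corollary}

\begin{proof}
The number $d$ is rational by \eqref{formula}. Its square is a Frobenius-Perron dimension by \eqref{dim}, hence an algebraic integer. So $d$ is an integer. By Proposition \ref{radical} and \eqref{formula}, the two lists of simple groups have the same non-abelian members, and for each list the product of the orders is $\FPdim \C$. Their abelian members therefore agree as well.
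\end{proof}

Thus all the composition factors of $\C$ are cyclic precisely when $H$ is solvable. A criterion for solvability in terms of Tannakian subcategories was obtained earlier by Natale \cite{core}, through a determination of the core.

\begin{example}
Let $\C$ be Morita equivalent to the category of $G$-graded vector spaces with associativity twisted by a $3$-cocycle. Then $\Z(\C)$ contains $\Rep G$ and $\FPdim \C = |G|$. Formula \eqref{dim} shows that $\Rep G$ is a maximal Tannakian subcategory, and $d = 1$. So $\C$ and $G$ have the same composition factors, in agreement with \cite[Section 5]{jh}.
\end{example}

\begin{example}
Let $\I$ be an Ising braided category, with simple objects $\uno$, $\psi$, $\sigma$ of dimensions $1$, $1$, $\sqrt{2}$ \cite[Appendix B]{DGNO}. Then $\Z(\I) \cong \I \boxtimes \I^{\mathrm{rev}}$. The objects $\psi \boxtimes \uno$ and $\uno \boxtimes \psi$ have self-braiding $-1$, so they lie in no Tannakian subcategory. The same is true of every non-invertible simple object, because its square contains one of them. Hence the only maximal Tannakian subcategory is the copy of $\Rep \Zz_2$ generated by $\psi \boxtimes \psi$, and $d = 2$. The group $H = \Zz_2$ accounts for just one of the two composition factors $\Zz_2, \Zz_2$ of $\I$. This shows why the abelian factors have to be counted by means of the dimension.
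\end{example}

\begin{thebibliography}{DGNO}

\bibitem[DM]{DM} P. Deligne and J. S. Milne, \emph{Tannakian categories}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, \emph{On braided fusion categories I}, Selecta Math. (N.S.) \textbf{16} (2010), 1--119.

\bibitem[ENO1]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. (2) \textbf{162} (2005), 581--642.

\bibitem[ENO2]{ENO2} P. Etingof, D. Nikshych and V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226} (2011), 176--205.

\bibitem[GN]{GN} J. Green and D. Nikshych, \emph{The Tannakian radical and the mantle of a braided fusion category}, arXiv:2412.16722.

\bibitem[NN]{NN} D. Naidu and D. Nikshych, \emph{Lagrangian subcategories and braided tensor equivalences of twisted quantum doubles of finite groups}, Comm. Math. Phys. \textbf{279} (2008), 845--872.

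\bibitem[Na1]{jh} S. Natale, \emph{A Jordan-H\"older theorem for weakly group-theoretical fusion categories}, Math. Z. \textbf{283} (2016), 367--379; arXiv:1506.00250.

\bibitem[Na2]{core} S. Natale, \emph{The core of a weakly group-theoretical braided fusion category}, Internat. J. Math. \textbf{29} (2018); arXiv:1704.03523.

\end{thebibliography}

\end{document}
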